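\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vre}{\varepsilon}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dP}{d_{\mathrm{Pro}}}

\begin{document}
\title{HEREDITARY TREE GROWTH: THE EXACT RATE\\ AND LIMITS WITHOUT GREY'S CONDITION.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

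\begin{abstract}
Duquesne and Winkel proved that a family of Galton-Watson forests that is consistent under hereditary reduction converges almost surely to a L\'evy forest if its branching mechanism $\psi$ satisfies Grey's condition, and that the rescaled population size then converges at each fixed level. We treat all such growth processes, super-critical ones included, without Grey's condition. We show that the rescaled population sizes converge almost surely, locally uniformly in the level, and we find the exact rate with its constant. For a continuous parameter $\lambda$, the rate is $(2\log(\psi'(\lambda)\log\lambda)/\lambda)^{1/2}$, whatever the hereditary properties. We then prove that the genealogies converge almost surely, uniformly in the levels, to a limit whose law does not depend on the hereditary properties. This is a convergence of measured trees, together with all their local times, if and only if $\psi$ has unbounded variation.
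\end{abstract}

\section{Introduction}

L\'evy forests are the random real trees that record the genealogy of continuous-state branching processes (CSBPs). They go back to Le Gall and Le Jan \cite{LGLJ} and were studied in detail by Duquesne and Le Gall \cite{DLG02,DLG05}. Duquesne and Winkel \cite{DW} obtained them as almost sure limits of a large class of increasing families of Galton-Watson forests. Their theorem requires Grey's condition, and its almost sure statement on the population concerns one level at a time. In this paper we remove the condition, we handle all levels simultaneously, and we determine the speed at which the population sizes converge.

We begin with the setting of \cite{DW}, where trees are complete locally compact rooted real trees, taken up to isometry. A Borel set $A$ of trees that does not contain the one-point tree is \emph{hereditary} if a tree lies in $A$ as soon as the subtree above one of its points does. The \emph{reduced tree} $R_A(T)$ is the closure of the set formed by the root and by the points of $T$ whose subtree lies in $A$. For the set of trees of height at least $h$, one gets the leaf-length erasure $R_h$ of Neveu \cite{Ne}.

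Fix a probability measure $\varrho\neq\delta_0$ on $[0,\infty)$ and a branching mechanism
$$\psi(\lambda)=\mathbf a\lambda+\tfrac12\mathbf b\lambda^2+\int_{(0,\infty)}\big(e^{-\lambda x}-1+\lambda x\mathbf 1_{\{x<1\}}\big)\pi(dx)$$
that is eventually positive and conservative, namely $\int_{0+}dr/(\psi(r))_-=\infty$. Let $q$ be its largest root. For $\lambda>q$, let $Q_\lambda$ be the law of the Galton-Watson tree whose edges have exponential lengths with rate $\psi'(\lambda)$ and whose offspring generating function is $r+\psi((1-r)\lambda)/(\lambda\psi'(\lambda))$. A \emph{$\lambda$-forest} is obtained by gluing at their roots a random number of independent trees with law $Q_\lambda$, this number having the mixed Poisson law $\int\varrho(dy)\,\mathrm{Poisson}(\lambda y)$.

A \emph{growth process} is a family $(\cF_\lambda)_{\lambda\in B}$ of $\lambda$-forests, indexed by an unbounded set $B\subset(q,\infty)$, for which there are hereditary sets $A_{\lambda,\Lambda}$ such that almost surely
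$$\cF_\lambda=R_{A_{\lambda,\Lambda}}(\cF_\Lambda)\qquad\text{for all $\lambda<\Lambda$ in $B$.}$$
By \cite[Theorem 4.6]{DW}, any consistent family of Galton-Watson forests whose number of trees tends to infinity with positive probability is eventually of this form, after a change of parameter. The set $B$ is the range of the function called $\beta$ there. Let $Z^\lambda_a$ be the size of the population of $\cF_\lambda$ at level $a$. The convergence theorem \cite[Theorem 4.9]{DW} assumes \emph{Grey's condition} $\int^\infty dr/\psi(r)<\infty$. It states that $\cF_\lambda$ converges almost surely to a L\'evy forest in the Gromov-Hausdorff sense, and that for each fixed $a$, almost surely $Z_a^\lambda/\lambda\to Z_a$, where $Z$ is a CSBP$(\psi,\varrho)$.

Our first result, Theorem \ref{rate}, holds for every growth process. Set
\begin{equation}\label{defL}
N(\lambda)=\#\big\{k\in\bN\colon k\le\log\lambda,\ B\cap[e^k,e^{k+1})\ne\emptyset\big\}\qquad\text{and}\qquad L(\lambda)=\log\big(\psi'(\lambda)N(\lambda)\big).
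\end{equation}
If $B$ is a half-line, then $N(\lambda)\sim\log\lambda$. We prove that almost surely, for all $s<t$,
\begin{equation}\label{introrate}
\limsup_{\lambda\to\infty}\ \sup_{a\in[s,t)}\frac{|Z_a^\lambda-\lambda Z_a|}{\sqrt{2\lambda L(\lambda)}}=\sup_{a\in[s,t)}\sqrt{Z_a}\,.
\end{equation}
Informally, $\psi'(\lambda)$ counts the independent levels and $N(\lambda)$ the independent scales. The formula ranges from a law of the iterated logarithm, when $\psi'$ is bounded, to a law of the type of L\'evy's modulus of continuity in the stable cases. The hereditary sets do not appear in it, although the joint law of $Z^\lambda$ and $Z$ depends on them.

Our second result, Theorem \ref{limit}, concerns the forests themselves, for which Gromov-Hausdorff convergence fails without Grey's condition \cite[Lemma 4.7]{DW}. Let $\ell^a_\lambda$ give mass $1/\lambda$ to each individual of $\cF_\lambda$ at level $a$. We construct a complete separable real tree $\cF$ with measures $\ell^a$ of mass $Z_a$, and we prove the following.
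\begin{itemize}
\item For every $\psi$, the genealogy of finitely many individuals drawn from the $\ell^a_\lambda$ converges almost surely, locally uniformly in their levels. The law of the limit only depends on $(\psi,\varrho)$.
\item If $\psi'(\infty)=\infty$, which is the case of unbounded variation, then $\ell_\lambda^a\to\ell^a$ in the Prokhorov sense, almost surely and locally uniformly in $a$. So $\cF$ is a L\'evy forest with a c\`adl\`ag family of local times. It need not be locally compact.
\item If $\psi'(\infty)<\infty$, Gromov-Prokhorov convergence fails.
\end{itemize}

Let us compare these results with earlier work. Under Grey's condition, local times of (sub)critical L\'evy trees were constructed in \cite{DLG05}, and almost sure convergence of mass measures was proved in \cite{DW07} for forests grown by Bernoulli colouring of leaves. The closest work without Grey's condition is the recent paper of Duquesne and Winkel \cite{DW26} on mass erasure. They prove an invariance principle for (sub)critical measured Galton-Watson forests, and they show that it holds in the Gromov-Prokhorov sense exactly when the variation is unbounded. This dichotomy is theirs. Gl\"uckstad \cite{Gl} develops the deterministic theory for infinite measures and announces a super-critical invariance principle. Theorem \ref{limit} covers fewer approximating forests than an invariance principle does. On the other hand it is almost sure, it is uniform in the level, and it applies to all hereditary properties and to super-critical mechanisms. Its form is modelled on results of Gufler \cite{Gu} for the lookdown space of Fleming-Viot processes. Convergence in law of $Z^\lambda/\lambda$ is known \cite{DW,FH}. The only exact uniform rate of the kind \eqref{introrate} that we know of is Khoshnevisan's \cite{Kh} for downcrossings of Brownian motion, which corresponds to quadratic $\psi$ and leaf-length erasure.

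The main difficulty is that a hereditary property can depend on the whole future of an individual in an arbitrary way. For the upper bound, we compare two forests with a third process, which counts the individuals that still have descendants in the smaller forest a little later. Its joint law with \emph{each} of the two forests does not depend on the property, and this provides exact martingales. For the lower bound, we read independent fluctuations off subtrees that leave few descendants. Theorem \ref{limit} is then deduced from Theorem \ref{rate} by symmetrisation.

Section \ref{prelim} collects the facts that we take from \cite{DW} and two estimates. Section \ref{ratesec} contains the proof of \eqref{introrate}, and Section \ref{limitsec} deals with the limiting forest.

\section{Preliminary results.}\label{prelim}

\subsection{Galton-Watson forests and their reductions.}

In a real tree $(T,d,\rho)$, we write $|\sigma|=d(\rho,\sigma)$, and $\sigma\wedge\sigma'$ is the most recent common ancestor of $\sigma$ and $\sigma'$. An \emph{individual at level $a$} is a connected component $V$ of $\{\sigma\colon|\sigma|>a\}$. Its closure $T_V=V\cup\{\sigma_V\}$ is a tree rooted at $\sigma_V$. The \emph{descendants} of $V$ are the individuals contained in $V$. We denote by $\cV_a(T)$ the set of individuals at level $a$ and by $Z_a^+(T)$ their number. The \emph{normalised profile} of a $\lambda$-forest is the c\`adl\`ag function $a\mapsto Z^+_a/\lambda$. For a growth process we write $Z_a^\lambda=Z_a^+(\cF_\lambda)$ and $Y^\lambda_a=Z_a^\lambda/\lambda$. Almost surely, $Z_a^\lambda$ is non-decreasing in $\lambda$ for all $a$.

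Let $u_t(\theta)$ solve $\partial_tu_t=-\psi(u_t)$ with $u_0=\theta$. We use the following facts from \cite{DW}, none of which needs Grey's condition.

\begin{itemize}
\item[(P1)] Let $\cG_a$ be the sigma-field generated by a labelled $\lambda$-forest up to and including level $a$. Given $\cG_a$, the subtrees $T_V$ of the individuals at level $a$ are independent with law $Q_\lambda$ \cite[Lemma 3.3 and Appendix B.2]{DW}.

\item[(P2)] For $0\le\theta\le\lambda$, we have $Q_\lambda\big[1-(1-\theta/\lambda)^{Z_t^+}\big]=u_t(\theta)/\lambda$. If $Z$ is a CSBP$(\psi,\varrho)$, then $Z_t^\lambda$ is mixed Poisson with parameter distributed as $\lambda Z_t$, and $Y^\lambda$ converges in law to $Z$ \cite[Section 4.2]{DW}.

\item[(P3)] A hereditary set $A$ may be replaced by $\{T\colon R_A(T)\text{ is not a point}\}$ without changing $R_A$, and we always do so. The individuals of $R_A(T)$ are then the traces of the individuals $V$ of $T$ such that $T_V\in A$, and their subtrees are the $R_A(T_V)$. A composition of hereditary reductions is a hereditary reduction. If $\lambda=\Lambda Q_\Lambda(A)>q$, then $R_A$ maps $Q_\Lambda(\,\cdot\,|A)$ to $Q_\lambda$ and $\Lambda$-forests to $\lambda$-forests. In a growth process, $Q_\Lambda(A_{\lambda,\Lambda})=\lambda/\Lambda$ \cite[Lemmas 3.9 and 3.11, Theorems 3.12 and 3.13, proof of Theorem 4.9]{DW}.
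\end{itemize}

A computation that involves finitely many forests is carried out in a labelled version of the largest one, the others being viewed as its subtrees. Note the meaning of (P2): if the individuals at level $b$ of a $\Lambda$-forest are marked independently with probability $\theta/\Lambda$, then given $\cG_a$, the individuals at level $a\le b$ have a marked descendant independently with probability $u_{b-a}(\theta)/\Lambda$.

\subsection{Estimates on the branching mechanism and on small families.}

Fix $\lambda_*>q$. By convexity, $0<\psi(\lambda)\le\lambda\psi'(\lambda)$ for $\lambda>q$. The function $\psi'$ is concave, non-decreasing and positive on $[\lambda_*,\infty)$. Hence
\begin{equation}\label{doubling}
\psi'(c\lambda)\le2c\,\psi'(\lambda)\quad\text{and}\quad\psi(\lambda)\ge\tfrac12(\lambda-\lambda_*)\psi'(\lambda)\ge\tfrac14\lambda\psi'(\lambda),\qquad\lambda\ge2\lambda_*,\ c\ge1.
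\end{equation}
In particular $L(\lambda)\to\infty$ and $L(\lambda)=O(\log\lambda)$. Integrating the equation for $u$ gives
\begin{equation}\label{ubounds}
\theta e^{-t\psi'(\theta)}\le u_t(\theta)\le\max\big(r,\theta e^{-t\psi'(r)/4}\big),\qquad2\lambda_*\le r\le\theta.
\end{equation}

\begin{lemma}\label{small}
Let $\lambda_*\le\theta\le\Lambda$ and $\delta>0$. Call an individual $V$ of a $\Lambda$-forest small if $Z^+_\delta(T_V)\le\Lambda/\theta$.
\begin{itemize}
\item[\rm(i)] $Q_\Lambda(Z_\delta^+>\Lambda/\theta)\le2u_\delta(\theta)/\Lambda$ and $Q_\Lambda[Z_\delta^+;Z_\delta^+\le\Lambda/\theta]\le2u_\delta(\theta)/\theta$.
\item[\rm(ii)] Let $t_1,\dots,t_m\in[0,H]$, and let $D_a$ be the number of individuals at level $a$ that have a small ancestor at some level $t_i\le a-\delta$. For all $K,\eta>0$,
$$\bP\Big(\sup_{a\le H}D_a>\eta\Lambda\,;\ \max_iZ^+_{t_i}\le K\Lambda\Big)\le c\,Km\,u_\delta(\theta)/\theta,$$
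where $c$ only depends on $\psi$, $H$ and $\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $1\wedge y\le2(1-e^{-y})$, (P2) gives $Q_\Lambda[1\wedge(\theta Z^+_\delta/\Lambda)]\le2u_\delta(\theta)/\Lambda$, which implies (i).

For $t_i+\delta\le H$, let $S_i$ be the set of individuals at level $t_i+\delta$ whose ancestor at level $t_i$ is small, if $Z^+_{t_i}\le K\Lambda$; otherwise let $S_i=\emptyset$. This set is $\cG_{t_i+\delta}$-measurable, and its mean size is at most $2K\Lambda u_\delta(\theta)/\theta$. Mark the individuals at level $H$ independently with probability $\lambda_*/\Lambda$, and let $G$ be the event that a member of some $S_i$ has a marked descendant. By (P2), $\bP(G)\le2\lambda_*Km\,u_\delta(\theta)/\theta$. Let $D'_a$ count the individuals at level $a$ that descend from $\bigcup_{t_i+\delta\le a}S_i$. Again by (P2),
$$\bP(G\,|\,\cG_a)\ge1-\exp\big(-u_H(\lambda_*)D'_a/\Lambda\big),\qquad a\le H.$$
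The process $D'$ is right-continuous and equals $D$ on $\{\max_iZ^+_{t_i}\le K\Lambda\}$. Doob's inequality for the martingale $\bP(G\,|\,\cG_a)$ yields (ii).
\end{proof}

\section{Uniform convergence of the profiles.}\label{ratesec}

Recall $N$ and $L$ from \eqref{defL}. Limits in $\lambda$ are taken along $B$.

\begin{theorem}\label{rate}
Let $(\cF_\lambda)_{\lambda\in B}$ be any growth process. Almost surely, $Y^\lambda$ converges locally uniformly to a c\`adl\`ag process $Z$, which is a {\rm CSBP}$(\psi,\varrho)$. Moreover, almost surely, for all $0\le s<t<\infty$ and for both signs,
\begin{equation}\label{exact}
\limsup_{\lambda\to\infty}\ \sup_{a\in[s,t)}\frac{\pm(Z_a^\lambda-\lambda Z_a)}{\sqrt{2\lambda L(\lambda)}}=\sup_{a\in[s,t)}\sqrt{Z_a}\,.
\end{equation}
If $\log\psi'(\lambda)/\log N(\lambda)\to\infty$, the upper limit in \eqref{exact} is a limit.
\end{theorem}

\begin{example}
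Let $B$ be a half-line. If $\psi'(\infty)<\infty$, then $L(\lambda)\sim\log\log\lambda$. For Neveu's mechanism $\psi(\lambda)=\lambda\log\lambda$, which is super-critical and violates Grey's condition, $L(\lambda)\sim2\log\log\lambda$. For $\psi(\lambda)=\lambda^\gamma$ with $\gamma\in(1,2]$, $L(\lambda)\sim(\gamma-1)\log\lambda$. In this last case, the erasures $R_h(\cF)$ of the stable forest $\cF$ form a growth process with $\lambda=v(h)=((\gamma-1)h)^{-1/(\gamma-1)}$, by \cite[Theorem 4.8]{DW}. Thus almost surely
$$\lim_{h\to0}\ \sup_{a<t}\frac{|Z_a^+(R_h(\cF))-v(h)Z_a|}{\sqrt{2v(h)\log(1/h)}}=\sup_{a<t}\sqrt{Z_a}\,.$$
\end{example}

In this section, $C$ denotes absolute constants that may change from line to line, and $\vre>0$ is smaller than a suitable absolute constant. The constants implicit in $O(\cdot)$ and $\asymp$ may depend on $\psi$ and on the fixed parameters, including $\vre$.

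\subsection{Maximal inequalities.}

\begin{lemma}\label{marks}
Let $3\lambda_*\le\nu<\Lambda$. Consider a $\Lambda$-forest with normalised profile $Y$. Assume that its individuals at level $b$ carry marks that, given $\cG_b$, are independent and present with probability $\nu/\Lambda$. For $a\le b$, let $R_a$ be the number of individuals at level $a$ with a marked descendant. Let $0<\theta\le\vre$, $x>0$ and $\delta\psi'(\nu)\le\vre(1-\nu/\Lambda)$. Then, with probability at least $1-2e^{-x}$,
$$\big|R_a-u_{b-a}(\nu)Y_a\big|\le e^{15\vre}\Big(\frac x\theta+\frac\theta2\,\nu\Big(1-\frac\nu\Lambda\Big)Y_a\Big)\qquad\text{for all }a\in[(b-\delta)_+,b].$$
\end{lemma}

\begin{proof}
Let $\cH_a$ be generated by $\cG_a$ and by the set of individuals at level $a$ that have a marked descendant. This is a filtration. Write $y(w)=\log(w/(\Lambda-w))$, and define $\nu'$ by $y(\nu')=y(\nu)\pm\theta$. Then $\nu/e\le\nu'\le e\nu$ and $\Lambda-\nu'\ge(\Lambda-\nu)/e$. Set
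$$p_a=u_{b-a}(\nu)/\Lambda,\qquad p'_a=u_{b-a}(\nu')/\Lambda,\qquad\theta_a=y(\Lambda p'_a)-y(\Lambda p_a).$$
Compare the laws of the marked forest with marking probabilities $\nu'/\Lambda$ and $\nu/\Lambda$. By (P2), their likelihood ratio on $\cH_a$ is
$$X_a=\Big(\frac{p_a'}{p_a}\Big)^{R_a}\Big(\frac{1-p_a'}{1-p_a}\Big)^{\Lambda Y_a-R_a}=\exp\Big(\theta_aR_a-\Lambda Y_a\log\big(1-p_a+p_ae^{\theta_a}\big)\Big).$$
This is a right-continuous martingale with mean one. So $\sup_{a\le b}X_a<e^x$ with probability at least $1-e^{-x}$. The second derivative of $\theta\mapsto\log(1-p+pe^\theta)$ is at most $p(1-p)e^{|\theta|}$. On the previous event we therefore have
\begin{equation}\label{tilt}
\theta_a(R_a-\Lambda p_aY_a)\le x+\tfrac12\theta_a^2e^{|\theta_a|}\Lambda p_a(1-p_a)Y_a,\qquad a\le b.
\end{equation}

It remains to see that the coefficients are almost constant. In the coordinate $y=y(w)$, the flow $\dot w=-\psi(w)$ reads $\dot y=-G$, where
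$$G=\frac{\Lambda\psi(w)}{w(\Lambda-w)}\qquad\text{and}\qquad\frac{dG}{dy}=\psi'(w)-\frac{\psi(w)}w+\frac{\psi(w)}{\Lambda-w}\,.$$
For $q<w<\Lambda$, both quantities lie between $0$ and $\psi'(w)/(1-w/\Lambda)$. This bound is non-decreasing in $w$. It is at most $\vre/\delta$ for $w\le\nu$, and by \eqref{doubling} it is at most $2e^2\vre/\delta\le15\vre/\delta$ for $w\le\nu'$. Hence, for $0\le b-a\le\delta$,
$$e^{-15\vre}\theta\le\pm\theta_a\le\theta\qquad\text{and}\qquad p_a(1-p_a)\le e^\vre p_b(1-p_b).$$
Divide \eqref{tilt} by $|\theta_a|$ and use both signs.
\end{proof}

Fix $H\in(0,\infty)$. For $K>0$ and nonnegative functions $f,g$, we set
$$\Delta_K(f,g)=\sup_{a\le H}\big|\log(K+f_a)-\log(K+g_a)\big|.$$
This distance spares us any moment assumption on $Z$.

\begin{proposition}\label{twoscale}
Let $4\lambda_*\le\lambda<\Lambda$. Let $\cF$ be a $\Lambda$-forest and let $\cF'=R_A(\cF)$, where $A$ is hereditary and $Q_\Lambda(A)=\lambda/\Lambda$. Denote their normalised profiles by $Y$ and $Y'$. If $1-\lambda/\Lambda\le r\le1$ and $0<x\le\vre^4Kr\lambda/2$, then
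$$\bP\Big(\Delta_K(Y',Y)>(1+C\vre)\sqrt{\frac{rx}{2K\lambda}}\,\Big)\le4\Big(1+\frac{H\psi'(\lambda)}{\vre^3r}\Big)e^{-x}.$$
\end{proposition}

\begin{proof}
Set $\nu=(1-\vre^2r)\lambda$ and $\delta=\vre^3r/\psi'(\lambda)$, and define $h$ by $u_h(\lambda)=\nu$. Fix $b$. Mark an individual at level $b$ if it has a descendant in $\cF'$ at level $b+h$. By (P1)--(P3), the marks satisfy the assumption of Lemma \ref{marks} in two ways: in $\cF$ with probability $\nu/\Lambda$, and in $\cF'$ with probability $\nu/\lambda$. The process $R_a$ is the same in both forests.

Let $\theta=(2x/(Kr\lambda))^{1/2}$, so that $\theta\le\vre^2$ and $x/\theta=\theta r\lambda K/2$. We have
$$\nu(1-\nu/\Lambda)\le(1+\vre^2)r\lambda,\qquad\nu(1-\nu/\lambda)\le\vre^2r\lambda,\qquad\delta\psi'(\nu)\le\vre(1-\nu/\lambda)\le\vre(1-\nu/\Lambda).$$
Apply Lemma \ref{marks} to $\cF$ with parameter $\theta$ and to $\cF'$ with parameter $\theta/\vre$. Put $\tau=\theta r/2=(rx/(2K\lambda))^{1/2}$, which is at most $\vre^2$. With probability at least $1-4e^{-x}$, for all $a\in[(b-\delta)_+,b]$,
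\begin{align*}
|R_a-u_{b-a}(\nu)Y_a|&\le(1+C\vre)\,\tau\lambda\,(K+Y_a),\\
|R_a-u_{b-a}(\nu)Y'_a|&\le\vre(1+C\vre)\,\tau\lambda\,(K+Y'_a).
\end{align*}
By \eqref{ubounds}, $u_{b-a}(\nu)\ge(1-2\vre^2)\lambda$. So the ratio $\phi=(K+Y'_a)/(K+Y_a)$ satisfies $|\phi-1|\le(1+C\vre)\tau(1+\vre\phi)$. This forces $\phi\le2$, and then $|\log\phi|\le(1+C\vre)\tau$. Finally, cover $[0,H]$ by at most $1+H/\delta$ intervals of length $\delta$.
\end{proof}

\subsection{Proof of the convergence and of the upper bound.}\label{uppersec}

Fix $H$, $K$ and $\vre$. List in increasing order as $I_1,I_2,\dots$ the non-empty sets among $B\cap[e^{k\vre^2},e^{(k+1)\vre^2})$, $k\in\bN$. Choose $\lambda_n\in I_n$ and set $L_n=L(\lambda_n)$. Then $N(\lambda_n)\asymp n$ and $\lambda_{n+k}\ge e^{(k-1)\vre^2}\lambda_n$. Also $L=L_n+O(1)$ on $I_n$, and
\begin{equation}\label{summable}
\sum_n\psi'(\lambda_n)e^{-(1+\vre)L_n}<\infty,
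\end{equation}
where the first few $n$ are ignored, here and below.

\medskip\noindent\textbf{Step 1: chaining.} We claim that almost surely, for all large $n$,
\begin{equation}\label{osc}
\sup_{\lambda,\lambda'\in I_n}\Delta_K(Y^\lambda,Y^{\lambda'})\le C\vre\sqrt{L_n/(K\lambda_n)}.
\end{equation}
By monotonicity of $Z^\lambda$ in $\lambda$, the supremum may be restricted to a countable dense subset of $I_n$ that contains all the points of $I_n$ isolated from one side. It is thus enough to bound the probability of failure uniformly over finite subsets $I\subset I_n$.

Let $J=\lceil\frac12\log_2\lambda_n\rceil$. For $0\le j\le J$, cut the interval of length $\vre^2$ in which $\log\lambda$ varies into $2^j$ equal cells, said to be of order $j$. For $j<J$, a \emph{link of order $j$} joins the smallest element of $I$ in a cell of order $j$ to the smallest element of $I$ in its upper half. A link of order $J$ joins the smallest and the largest element of $I$ in a cell of order $J$. There are at most $2^j$ links of order $j$. Apply Proposition \ref{twoscale} to each of them, with $r=\vre^22^{-j}$ and $x=2L_n+2j$. This is allowed for large $n$, because $x=O(\log\lambda_n)$ while $r\lambda_n\ge\vre^2\sqrt{\lambda_n}/2$. Outside an event of probability
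$$O\Big(\sum_j4^j\psi'(\lambda_n)e^{-2L_n-2j}\Big)=O\big(\psi'(\lambda_n)e^{-2L_n}\big),$$
the $\Delta_K$-distance across every link of order $j$ is at most $C\vre2^{-j/2}((L_n+j)/(K\lambda_n))^{1/2}$. If $\lambda$ lies between the ends $\lambda_-\le\lambda_+$ of a link of order $J$, then $Z^{\lambda_-}\le Z^\lambda\le Z^{\lambda_+}$, so that
$$\Delta_K(Y^\lambda,Y^{\lambda_-})\le\Delta_K(Y^{\lambda_+},Y^{\lambda_-})+\vre^2\lambda_n^{-1/2}.$$
Moreover $\lambda_-$ is joined to $\min I$ by at most one link of each order. Summing over $j$, and using \eqref{summable} and the Borel-Cantelli lemma, we get \eqref{osc}.

\medskip\noindent\textbf{Step 2: convergence.} Proposition \ref{twoscale} with $r=1$ and $x=2L_n$ shows that almost surely, for large $n$, $\Delta_K(Y^{\lambda_n},Y^{\lambda_{n+1}})\le C(L_n/(K\lambda_n))^{1/2}$. These bounds are summable. Together with \eqref{osc}, this proves that $Y^\lambda$ converges uniformly on $[0,H]$. The limit $Z$ is c\`adl\`ag, and it is a CSBP$(\psi,\varrho)$ by (P2).

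\medskip\noindent\textbf{Step 3: the rate.} Let $\cF'$ be a $\lambda$-forest, with $\lambda\ge4\lambda_*$, that is a hereditary reduction of some member of the growth process. By (P3), it is also a reduction of all later members. Let $\Lambda\to\infty$ in Proposition \ref{twoscale}. By Fatou's lemma, the normalised profile $Y'$ of $\cF'$ satisfies
\begin{equation}\label{tolimit}
\bP\Big(\Delta_K(Y',Z)>(1+C\vre)\sqrt{\frac x{2K\lambda}}\,\Big)\le4\big(1+\vre^{-3}H\psi'(\lambda)\big)e^{-x},\qquad0<x\le\vre^4K\lambda/2.
\end{equation}
Take $\cF'=\cF_{\lambda_n}$ and $x=(1+\vre)L_n$, use \eqref{summable} and \eqref{osc}, and let $\vre\to0$. We obtain that almost surely, for all rational $K$ and $H$, uniformly in $a\le H$,
$$|Y_a^\lambda-Z_a|\le(1+o(1))\,(K+Z_a)\sqrt{L(\lambda)/(2K\lambda)}.$$
If $K>\sup_{[s,t)}Z$, the right-hand side is at most $(1+o(1))(2KL(\lambda)/\lambda)^{1/2}$ on $[s,t)$. This proves the inequality $\le$ in \eqref{exact}, and also the equality when $Z$ vanishes on $[s,t)$.

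\subsection{Proof of the lower bound.}

We treat the sign $+$, the other one being identical. Fix rationals $0\le s<t$ and $0<z<z'$, take $H=t$, and set
$$\Omega_0=\Big\{z<\inf_{[s,t]}Z\le\sup_{[s,t]}Z<z'\Big\}.$$
Since $Z$ is right-continuous, it suffices to prove that for each small $\vre$, almost surely on $\Omega_0$,
\begin{equation}\label{goal}
\limsup_{\lambda\to\infty}\ \sup_{a\in[s,t]}\frac{Z_a^\lambda-\lambda Z_a}{\sqrt{2\lambda L(\lambda)}}\ge(1-\vre)\sqrt z-C\vre\sqrt{z'}.
\end{equation}

\noindent\textbf{Step 1: choice of scales and levels.} Keep the sequence $(\lambda_n)$ of Section \ref{uppersec}. Set $c=\limsup\log\psi'(\lambda_n)/\log n\in[0,\infty]$, and let $n\to\infty$ along a subsequence that attains $c$. For each such $n$ we choose the following objects:
\begin{itemize}
\item[--] a $\Lambda$-forest $\cF=R_A(\cF_{\Lambda'})$ with $\Lambda'\in B$, whose normalised profile we denote by $Y$;
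\item[--] scales $\lambda_n\le\mu_1<\dots<\mu_J$ in $B$ and hereditary sets $A_1\subset\dots\subset A_J\subset A$ with $R_{A_j}(\cF_{\Lambda'})=\cF_{\mu_j}$;
\item[--] levels $a_i=s+i\delta\in[s,t]$ for $0\le i<m$, and a threshold $\kappa\in[0,\infty]$.
\end{itemize}
An individual of $\cF$ at level $a_i$ is now called \emph{small} if it has at most $\kappa$ descendants in $\cF$ at level $a_i+\delta$. It is called \emph{free} if none of its ancestors at levels $a_0,\dots,a_{i-1}$ is small. With $x=\log(mJ)$, we require the following.
\begin{itemize}
\item[(a)] $\mu_j\le\vre^2\mu_{j+1}$ for $j<J$, and $\mu_J\le\vre^2\Lambda$.
\item[(b)] $Q_\Lambda(Z^+_\delta>\kappa)\le\vre^2\mu_1/\Lambda$.
\item[(c)] $L(\mu_j)\sim x$ uniformly in $j$, and $\log\psi'(\Lambda)\le(1+o(1))x$.
\item[(d)] The probability that $\max_iY_{a_i}\le z'$ and that some level $a_i$ has more than $\vre^2z\Lambda$ non-free individuals tends to $0$.
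\end{itemize}
Note that (c) implies $x\to\infty$ and $x=o(\mu_1)$.

\emph{The case $c<\infty$.} Fix an integer $k$ such that $e^{(k-1)\vre^2}\ge\vre^{-2}$. Take $J=n$ and $\mu_j=\lambda_{2n+kj}$ for $0\le j\le J+1$. Take $\Lambda=\Lambda'=\mu_{J+1}$ and $\cF=\cF_\Lambda$. The nested sets $A_j$ are obtained by composing the successive reductions. By the monotonicity of $\psi'$ and the definition of $c$, we have $\log\psi'(\mu_j)=(c+o(1))\log n$ uniformly in $j$. Thus $L(\mu_j)\sim(1+c)\log n$. If $c=0$, we take $m=1$, $\delta=1$ and $\kappa=\infty$, and (a)--(d) are clear. If $c>0$, we take
$$\delta=(\log n)^2/\psi'(\lambda_n),\qquad m=\lfloor(t-s)/\delta\rfloor=n^{c+o(1)},\qquad\kappa=\Lambda/\mu_0.$$
Then (a) and (c) hold. By \eqref{ubounds},
$$u_\delta(\mu_0)/\mu_0\le\max\big(\lambda_n/\lambda_{2n},\,e^{-(\log n)^2/4}\big)=o(1/m).$$
So (b) and (d) follow from Lemma \ref{small} with $\theta=\mu_0$.

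\emph{The case $c=\infty$.} Take $J=1$ and $\mu_1=\lambda_n$. The set $B$ may have large gaps, so we build $\cF$ by hand. Choose $\Lambda'\in B$ larger than $\vre^{-2}\mu_1$, and define $h$ by $u_h(\Lambda')=\vre^{-2}\mu_1$. Let $A_1=A_{\mu_1,\Lambda'}$, and let $A$ be the union of $A_1$ and of the set of trees of height larger than $h$. Then $A$ is hereditary, and by (P2), $\Lambda=\Lambda'Q_{\Lambda'}(A)$ lies in $[\vre^{-2}\mu_1,2\vre^{-2}\mu_1]$. Take $\kappa=0$, define $\delta$ by $u_\delta(\Lambda)=\vre^2\mu_1$, and let $m=\lfloor(t-s)/\delta\rfloor$. Then (a) and (b) hold. By \eqref{doubling}, $\delta=\int_{\vre^2\mu_1}^\Lambda dr/\psi(r)\asymp1/\psi'(\lambda_n)$, which gives (c). All individuals are free, so (d) holds.

In both cases, apply \eqref{tolimit} with $K=z'$ and with $2x$ in place of $x$. By (c), on $\Omega_0$ and outside an event of probability $O(e^{-x/2})$,
\begin{equation}\label{topscale}
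\sup_{a\in[s,t]}|Y_a-Z_a|\le C\sqrt{z'x/\Lambda}.
\end{equation}
Say that $i$ is \emph{regular} if $z\le Y_{a_i}\le z'$ and if at most $\vre^2z\Lambda$ individuals at level $a_i$ are not free. By \eqref{topscale} and (d), the probability that $\Omega_0$ occurs and that some $i$ is not regular tends to $0$.

\medskip\noindent\textbf{Step 2: independent trials.} Here $T_V$ and $\cG_a$ refer to the forest $\cF_{\Lambda'}$. Let $\cG_a'$ be generated by $\cG_a$, by the set of individuals at level $a$ that belong to $\cF$, and by the subtrees of the other individuals at level $a$. Given $\cG_a'$, the subtrees $T_V$ of the individuals of $\cF$ at level $a$ are independent with law $Q=Q_{\Lambda'}(\,\cdot\,|A)$. Consider an individual below level $a$. Either it has a descendant in $\cF$ at level $a$, and then it belongs to $\cF$, or its whole subtree is $\cG'_a$-measurable. It follows that $(\cG'_a)$ is a filtration, and that freeness at level $a_i$ and regularity of $i$ are $\cG'_{a_i}$-measurable.

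With $A_0=\emptyset$, define the disjoint sets
$$U_j=\{T\in A_j\setminus A_{j-1}\colon Z_\delta^+(R_A(T))\le\kappa\},\qquad1\le j\le J.$$
Since $Q(A_j)=\mu_j/\Lambda$, conditions (a) and (b) show that $\pi_j=Q(U_j)$ satisfies
\begin{equation}\label{pij}
(1-2\vre^2)\mu_j/\Lambda\le\pi_j\le\mu_j/\Lambda\le\vre^2.
\end{equation}
Let $M_i$ be the number of free individuals at level $a_i$, and let $W_{ij}$ be the number of those whose subtree lies in $U_j$. Let $\cK_i$ be generated by $\cG'_{a_i}$ and by the subtrees of the non-free individuals of $\cF$ at level $a_i$. A small or non-free individual only has non-free descendants at the next level. So $(\cK_i)$ is a filtration and $W_{ij}$ is $\cK_{i+1}$-measurable. Given $\cK_i$, the vector $(W_{ij})_j$ is multinomial with $M_i$ trials and probabilities $(\pi_j)_j$.

Call $(i,j)$ a \emph{success} if $W_{ij}-\pi_jM_i\ge(1-\vre)\sqrt{2z\mu_jx}$. If $i$ is regular, the conditional variance of $W_{ij}$ is at least $(1-4\vre^2)z\mu_j$, by \eqref{pij}. Recall that a binomial variable with variance $v$ exceeds its mean by $\sqrt{2vy}$ with probability $e^{-(1+o(1))y}$ when $y\to\infty$ and $y=o(v)$, and that the same holds for the lower tail (Kolmogorov's exponential bounds, see \cite[Section 8.1]{LT}). Since $(1-\vre)^2/(1-4\vre^2)<1-\vre$, a success has conditional probability at least $e^{-(1-\vre)x}$ for large $n$. The coordinates of a multinomial vector are negatively associated \cite{JP}. In particular, the probability that they all stay below given thresholds, or all above, is at most the product of the individual probabilities. Conditioning successively on the $\cK_i$, we get
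\begin{equation}\label{nosuccess}
\bP(\text{all $i$ are regular and there is no success})\le\exp\big(-mJe^{-(1-\vre)x}\big)=\exp(-e^{\vre x}).
\end{equation}

\noindent\textbf{Step 3: the remainder.} Given $\cG'_{a_i}$, the variable
$$\big(Z_{a_i}^{\mu_j}-\mu_jY_{a_i}\big)-\big(W_{ij}-\pi_jM_i\big)$$
is a sum of independent centred indicators: those of $\{T_V\in A_j\setminus U_j\}$ for free $V$, and those of $\{T_V\in A_j\}$ for non-free $V$. If $i$ is regular, its variance is at most $3\vre^2z'\mu_j$, by \eqref{pij}. By Bernstein's inequality, its absolute value then exceeds $4\vre\sqrt{z'\mu_jx}$ with probability at most $2e^{-2x}$. There are $e^x$ pairs $(i,j)$, so the total probability is at most $2e^{-x}$. Moreover, \eqref{topscale} and (a) give $\mu_j|Y_{a_i}-Z_{a_i}|\le C\vre\sqrt{z'\mu_jx}$. Combine these bounds with \eqref{nosuccess}. On $\Omega_0$, outside an event whose probability tends to $0$, some pair $(i,j)$ satisfies
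\begin{equation}\label{found}
Z_{a_i}^{\mu_j}-\mu_jZ_{a_i}\ge\big((1-\vre)\sqrt z-C\vre\sqrt{z'}\big)\sqrt{2\mu_jx}.
\end{equation}
Almost surely on $\Omega_0$, this happens for infinitely many $n$. By (c), this proves \eqref{goal}.

Suppose finally that $\log\psi'(\lambda)/\log N(\lambda)\to\infty$. Then the construction for $c=\infty$ applies to all large $n$, and $x/\log n\to\infty$. The exceptional probabilities in \eqref{topscale}, \eqref{nosuccess} and Step 3 are $O(e^{-x/2})$, hence summable. So almost surely on $\Omega_0$, for all large $n$, every $i$ is regular and \eqref{found} holds for some $i$, with $\mu_1=\lambda_n$. By \eqref{osc} with $K=z'$, the same bound holds for every $\lambda\in I_n$, with a larger $C$. Thus \eqref{goal} holds with a lower limit, and Theorem \ref{rate} is proved. \qed

\section{Convergence of the forests.}\label{limitsec}

\subsection{Statement of the limit theorem.}

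For $\lambda\in B$ and $a\ge0$, we set
$$\ell_\lambda^a=\frac1\lambda\sum_{V\in\cV_a(\cF_\lambda)}\delta_{\sigma_V}\qquad\text{and}\qquad\bm_\lambda=\int_0^\infty\ell^a_\lambda\,da.$$
Thus $\lambda\bm_\lambda$ is the length measure of $\cF_\lambda$. Let $\ell=(\ell^a)_{a\ge0}$ be a family of finite measures on a rooted real tree. For $k\ge2$ and a bounded continuous function $g$, define
$$\Phi_g(\ell;a_1,\dots,a_k)=\int g\big((|\sigma_i\wedge\sigma_j|)_{i<j}\big)\,\ell^{a_1}(d\sigma_1)\cdots\ell^{a_k}(d\sigma_k).$$
These quantities describe the genealogy of $k$ individuals drawn at levels $a_1,\dots,a_k$. For two trees with families $\ell$ and $\tilde\ell$, set
$$\mathbf d_H(\ell,\tilde\ell)=\inf\ \sup_{a\le H}\dP(\ell^a,\tilde\ell^a),$$
where $\dP$ is the Prokhorov distance and the infimum is over the isometric embeddings of the two trees into a common metric space that identify the roots.

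\begin{theorem}\label{limit}
Let $(\cF_\lambda)_{\lambda\in B}$ be any growth process, and let $Z$ be as in Theorem \ref{rate}. There is a random complete separable rooted real tree $\cF$, with measures $\ell^a$ of mass $Z_a$ carried by $\{|\sigma|\le a\}$, such that the following holds.
\begin{itemize}
\item[\rm(i)] Almost surely, for all $k$ and $g$, $\Phi_g(\ell_\lambda;\cdot)\to\Phi_g(\ell;\cdot)$ locally uniformly on $[0,\infty)^k$. The joint law of these limits only depends on $(\psi,\varrho)$.
\item[\rm(ii)] Suppose that $\psi'(\infty)=\infty$. Then almost surely, $\ell^a$ is carried by $\{|\sigma|=a\}$ for every $a$, the map $a\mapsto\ell^a$ is c\`adl\`ag, and
$$\lim_{\lambda\to\infty}\mathbf d_H(\ell_\lambda,\ell)=0\qquad\text{for all }H.$$
In particular, with $\bm=\int_0^\infty\ell^a\,da$, the balls around the root of $(\cF_\lambda,\bm_\lambda)$ converge to those of $(\cF,\bm)$ in the Gromov-Prokhorov sense. The support of $\bm$ is $\cF$, unless $\cF$ is a point. The law of the isometry class of $(\cF,\bm)$ only depends on $(\psi,\varrho)$.
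\item[\rm(iii)] Suppose that $\psi'(\infty)<\infty$. Then almost surely on $\{Z_0>0\}$, the unit balls of $(\cF_\lambda,\bm_\lambda)$ do not converge in the Gromov-Prokhorov sense.
\end{itemize}
\end{theorem}

\begin{remark}
Grey's condition implies $\psi'(\infty)=\infty$. The tree $\cF$ built below is then the L\'evy forest of \cite[Theorem 4.9]{DW}, by \cite[Lemma 2.14]{DW}. In case (iii), we only claim that the limits in (i) are canonical, and not the tree $\cF$.
\end{remark}

\subsection{Construction of the limit and convergence of genealogies.}

From now on, $\lambda_1<\lambda_2<\cdots$ is a sequence with one point in each non-empty set $B\cap[k,k+1)$, for integers $k\ge4\lambda_*$. We write $\cF_n$ and $\ell_n^a$ for $\cF_{\lambda_n}$ and $\ell^a_{\lambda_n}$. Identify $\cF_n$ with the subtree $R_{A_{\lambda_n,\lambda_{n+1}}}(\cF_{n+1})$ of $\cF_{n+1}$, and let $\cF$ be the completion of the union, as in \cite[Lemma 2.13]{DW}. Almost surely the edges of $\cF_n$ end at distinct heights. So the identifications are unique, and individuals can be listed measurably.

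It is enough to prove the convergences in (i) and (ii) along $(\lambda_n)$. Indeed, every large $\lambda\in B$ is within distance $1$ of some $\lambda_n$, and one of the two forests is then a subtree of the other. In this embedding, the total variation norm of $\lambda\ell_\lambda^a-\lambda_n\ell_n^a$ equals $|Z_a^\lambda-Z_a^{\lambda_n}|$. By Theorem \ref{rate}, this is $o(\lambda)$ locally uniformly in $a$.

Fix $H$. An individual $V\in\cV_t(\cF)$ meets $\cF_n$ for all large $n$. The number $\lambda_n\ell_n^a(V)$ counts its descendants in $\cF_n$ at level $a$ if $a>t$, and it is zero otherwise.

\begin{lemma}\label{families}
For each $t\ge0$, almost surely,
$$\eta_M(t):=\sup_{n,n'\ge M}\ \sup_{a\le H}\ \sup_{V\in\cV_t(\cF)}\big|\ell_n^a(V)-\ell_{n'}^a(V)\big|\ \underset{M\to\infty}{\longrightarrow}\ 0.$$
\end{lemma}

\begin{proof}
Give independent fair signs $e_V$ to the individuals $V\in\cV_t(\cF)$. Let $\cF_n^+$ be obtained by gluing at their roots the subtrees of $\cF_n$ above level $t$ whose sign is $+$. By (P1) and (P2), this is a $\lambda_n$-forest for which $\varrho$ is replaced by the law of $Z_t/2$. By (P3), $(\cF_n^+)$ is a growth process. Apply Theorem \ref{rate} to $(\cF_n^+)$ and to $(\cF_n)$. It shows that $\sum_Ve_V\ell_n^a(V)$ converges almost surely, uniformly in $a\le H$. So
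$$\eta_M^*=\sup_{n,n'\ge M}\ \sup_{a\le H}\Big|\sum_Ve_V\big(\ell_n^a(V)-\ell_{n'}^a(V)\big)\Big|$$
tends to $0$ almost surely. We now argue as in L\'evy's symmetrisation inequality. Condition on the forests, and suppose that $|\ell_n^a(V)-\ell_{n'}^a(V)|>\eta$ for some $n,n'\ge M$, $a$ and $V$. Whatever the other signs, one of the two values of $e_V$ makes $\eta^*_M>\eta$. Hence $\bP(\eta_M(t)>\eta)\le2\bP(\eta_M^*>\eta)\to0$. This suffices, since $\eta_M(t)$ is non-increasing in $M$.
\end{proof}

We work on the event where Lemma \ref{families} holds for all rational $t$ and $H$. Let $\pr_M(\sigma)$ be the highest ancestor of $\sigma\in\cF$ that lies in $\cF_M$. The map $\pr_M$ is continuous, it commutes with $\wedge$, and $\pr_M(\sigma)\to\sigma$ as $M\to\infty$. If $\sigma\in V\in\cV_t(\cF)$, then
\begin{equation}\label{meets}
V\cap\cF_M\ne\emptyset\quad\Longleftrightarrow\quad|\pr_M(\sigma)|>t\quad\Longleftrightarrow\quad\pr_M(\sigma)\in V.
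\end{equation}
If $V$ does not meet $\cF_M$, then $\ell_M^a(V)=0$, and so
\begin{equation}\label{light}
\ell_n^a(V)\le\eta_M(t)\qquad\text{for all $n\ge M$ and $a\le H$.}
\end{equation}

\paragraph{The measures $\ell^a$.} Fix $M$ and a rational $\delta>0$. Only finitely many individuals with level in $\delta\bN\cap[0,H]$ meet $\cF_M$, and any two of them are nested or disjoint. They cut the ball $\{|\sigma|\le H\}$ into finitely many cells. By Lemma \ref{families} and Theorem \ref{rate}, the $\ell_n^a$-mass of each cell converges uniformly in $a\le H$. By \eqref{meets}, $\pr_M$ maps each cell into a set of diameter at most $2\delta$. Since $\delta$ is arbitrary, the image measures $\pr_M\ell_n^a$ converge for $\dP$, uniformly in $a\le H$. Their limit $\ell^{a,M}$ has mass $Z_a$ and lives on the compact ball of radius $a$ in $\cF_M$. By continuity, $\pr_M\ell^{a,M+1}=\ell^{a,M}$.

Consider points $\sigma_M\in\cF_M$ such that $\pr_M(\sigma_{M+1})=\sigma_M$ and $|\sigma_M|\le a$ for all $M$. They increase along an ancestral line, so they converge to some $\sigma\in\cF$, and $\pr_M(\sigma)=\sigma_M$. Kolmogorov's extension theorem therefore gives a unique measure $\ell^a$ on $\{|\sigma|\le a\}$ such that $\pr_M\ell^a=\ell^{a,M}$ for all $M$.

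\paragraph{Proof of Theorem \ref{limit} (i).} Suppose that $|\sigma\wedge\sigma'|>|\pr_M(\sigma)\wedge\pr_M(\sigma')|+\delta$. By \eqref{meets}, $\sigma$ and $\sigma'$ lie in a common individual that has level in $\delta\bN$ and does not meet $\cF_M$. By \eqref{light}, for $n\ge M$ and $a,a'\le H$, the $\ell_n^a\otimes\ell_n^{a'}$-measure of the set of such pairs is at most
$$\sup_{a\le H}Y_a^{\lambda_n}\sum_{t\in\delta\bN\cap[0,H]}\eta_M(t).$$
Since $g$ is uniformly continuous on compact sets and $\delta$ is arbitrary, it follows that
$$\lim_{M\to\infty}\ \sup_{n\ge M}\ \sup_{[0,H]^k}\big|\Phi_g(\ell_n;\cdot)-\Phi_g(\pr_M\ell_n;\cdot)\big|=0.$$
For fixed $M$, $\Phi_g(\pr_M\ell_n;\cdot)$ converges uniformly on $[0,H]^k$ to $\Phi_g(\pr_M\ell;\cdot)$. So $\Phi_g(\ell_n;\cdot)$ converges uniformly. Its limit is $\lim_M\Phi_g(\pr_M\ell;\cdot)$, which equals $\Phi_g(\ell;\cdot)$ by dominated convergence.

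We turn to the law of the limit. By (P2) and (P3), $R_h$ maps $\Lambda$-forests to $u_h(\Lambda)$-forests, and $R_h\circ R_{h'}=R_{h+h'}$. So Kolmogorov's extension theorem provides a growth process indexed by the whole half-line $[\lambda_*,\infty)$. Applied to this process, the convergence just proved shows that the statistics $\Phi_g$ of a $\lambda$-forest converge jointly in law as $\lambda\to\infty$ through all real values. The limit law thus only depends on $(\psi,\varrho)$. \qed

\subsection{Convergence of local times.}

\paragraph{Proof of Theorem \ref{limit} (ii).} As $\psi'(\infty)=\infty$, the bound \eqref{ubounds} with $r=\sqrt\theta$ gives
\begin{equation}\label{nodust}
\lim_{\theta\to\infty}u_\delta(\theta)/\theta=0,\qquad\delta>0.
\end{equation}
Fix a rational $\delta>0$ and $t\in\delta\bN$ with $t+\delta\le H$. For $a\in[t+\delta,H]$, let $G_n^M(a)$ be the total $\ell_n^a$-mass of the individuals $V\in\cV_t(\cF)$ that do not meet $\cF_M$. This is $Y_a^{\lambda_n}$ minus finitely many terms $\ell_n^a(V)$. So, as $n\to\infty$, it converges uniformly to a function $G^M$, which is non-increasing in $M$. On $\{\eta_M(t)\le1/\theta\}$, \eqref{light} shows that all these individuals are small in $\cF_n$, in the sense of Lemma \ref{small}. Part (ii) of that lemma with $m=1$ and Fatou's lemma yield
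$$\bP\Big(\sup_{[t+\delta,H]}G^M>\eta\Big)\le\bP\big(\eta_M(t)>1/\theta\big)+\bP(Z_t\ge K)+cKu_\delta(\theta)/\theta.$$
Let $M$, then $\theta$, then $K$ tend to infinity. By \eqref{nodust}, $\sup G^M\to0$ almost surely.

Let $\sigma$ be a point at level $a\le H$ with $d(\sigma,\pr_M(\sigma))>2\delta$, and choose $t\in\delta\bN$ with $a\in[t+\delta,t+2\delta]$. By \eqref{meets}, $\sigma$ lies in an individual at level $t$ that does not meet $\cF_M$. Since $\delta$ is arbitrary, we get
$$\lim_{M\to\infty}\ \limsup_{n\to\infty}\ \sup_{a\le H}\dP\big(\ell_n^a,\pr_M\ell_n^a\big)=0\qquad\text{almost surely.}$$
The measures $\pr_M\ell_n^a$ converge uniformly for each $M$. So $(\ell_n^a)_n$ is a Cauchy sequence for $\dP$, uniformly in $a\le H$. Its limit has projections $\ell^{a,M}$, hence it is $\ell^a$. Each $\ell_n^a$ is carried by the closed set $\{|\sigma|=a\}$, and each map $a\mapsto\ell_n^a$ is c\`adl\`ag. Both properties pass to the uniform limit. Integrating over $a$ gives the convergence of $\bm_\lambda$ on balls.

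We next find the support of $\bm$. Fix $M$ and rationals $t<s$, and put $\delta=s-t$. Given $\cF_n$ up to level $s$, each of its individuals at level $s$ meets $\cF_M$ with probability $\lambda_M/\lambda_n$, by (P1) and (P3). Consider the event that $Y^{\lambda_n}_t\le K$ and that some individual of $\cF_M$ at level $s$ has an ancestor at level $t$ that is small in $\cF_n$. By Lemma \ref{small} (i), its probability is at most $2\lambda_MKu_\delta(\theta)/\theta$. Let $n$, then $\theta$, then $K$ tend to infinity. By Fatou's lemma and \eqref{nodust}, almost surely, for every $V'\in\cV_s(\cF_M)$, the ancestor $V\in\cV_t(\cF)$ of $V'$ satisfies $\lim_n\ell_n^s(V)>0$. The set $V\cap\{|\sigma|=s\}$ is closed, so $\ell^s$ charges it, and it lies within distance $2\delta$ of $\sigma_{V'}$. Letting $t\uparrow s$, we see that $\sigma_{V'}$ is in the support of $\ell^s$. By right-continuity of $a\mapsto\ell^a$, it is in the support of $\bm$. Such points are dense in $\cF$, unless $\cF$ is a point.

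The argument used at the end of (i) shows that the joint law of the measured balls of $(\cF,\bm)$ only depends on $(\psi,\varrho)$. Since $\bm$ has full support, these balls determine the isometry class of $(\cF,\bm)$. \qed

\paragraph{Proof of Theorem \ref{limit} (iii).} Given $Z_0^\lambda$, the number $E_\lambda$ of edges of $\cF_\lambda$ that start at the root and are longer than $1$ is binomial with parameters $Z_0^\lambda$ and $e^{-\psi'(\lambda)}$. So $E_\lambda/\lambda\to e^{-\psi'(\infty)}Z_0$ in probability, and almost surely along a subsequence. The portions of these edges between heights $1/2$ and $1$ are at mutual distance at least $1$, and each has $\bm_\lambda$-mass $1/(2\lambda)$. A set of diameter less than $1$ meets at most one of them. Along the subsequence, any bounded number of such sets therefore leaves a mass of at least $\frac12e^{-\psi'(\infty)}Z_0-o(1)$ of the unit ball uncovered. In a Gromov-Prokhorov convergent sequence, the uncovered mass can be made arbitrarily small. So there is no convergence on $\{Z_0>0\}$. \qed

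\end{document}
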